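\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Siegel's method for integrals of products\\ of $E$-functions and $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

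\begin{document}
\maketitle

\begin{abstract}
We consider the functions obtained from Siegel's $E$-functions and $G$-functions by sums, products and repeated integration. We prove that if such functions are linearly independent over the algebraic functions, then their values at small algebraic points of large height are linearly independent over number fields of bounded degree. The result applies to exponential Abelian integrals. In particular, it extends the linear independence theorems of Hermite and Kawashima to first-order operators with irregular singularities, and to polynomial relations of bounded degree. The proof combines a deformation in an auxiliary variable, Pad\'e-type approximants in two variables and a specialization argument.
\end{abstract}

\section{Introduction}
In this paper we prove a linear independence theorem for the values of a class of holonomic functions which contains both of Siegel's classes and is stable under products and integration.

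C.~L.~Siegel \cite{Siegel} introduced $E$-functions and $G$-functions in 1929. Relations among values of $E$-functions are now well understood, by the work of Siegel, A.~B.~Shidlovskii \cite{Shid}, Y.~Andr\'e \cite{An2} and F.~Beukers \cite{Beukers}; see \cite{AF} for a recent account. For $G$-functions, the theorems of A.~I.~Galochkin \cite{Gal}, E.~Bombieri \cite{Bom}, D.~V. and G.~V.~Chudnovsky \cite{CC} and Andr\'e \cite{An1} control relations of bounded degree at algebraic points close to the origin. Each of the two classes is a ring stable under integration. The two theories work at different scales, however. Approximants of degree $n$ have logarithmic height of order $n\log n$ in the first and of order $n$ in the second. Neither theory applies to a function as simple as
\begin{equation}\label{example}
\int_0^x\frac{e^t\,dt}{\sqrt{1-t^2}}.
\end{equation}
We refer to S.~Fischler and T.~Rivoal \cite{FR} for the rings of values attached to the two classes.

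The same difficulty appears in Hermite's approach to Abelian integrals. M.~Kawashima \cite{Kaw} studies the Laurent series in $1/z$ which an operator $L=-a(z)\frac{d}{dz}+b(z)$ sends to polynomials. He proves that the determinants of their explicit Pad\'e-type approximants do not vanish, under mild conditions on $a$ and $b$. He deduces the linear independence of their values when $L$ is a $G$-operator, and asks about arithmetic consequences for other operators. If $a$ has a multiple root, the series are integrals like \eqref{example}. They are covered by the theorem below, although our proof does not use his approximants.

\subsection{Main result}
We view $\Qb$ and all number fields as subfields of $\C$. We write $H$ for the absolute Weil height, and $\|\alpha\|$ for the largest modulus of a conjugate of $\alpha\in\Qb$. For a polynomial, $\|\cdot\|$ denotes the maximum over the coefficients.

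A series $\sum a_kx^k\in\Qb[[x]]$ is a \emph{$G$-function} if it satisfies a non-zero linear differential equation over $\Qb(x)$ and there is $C>0$ such that, for all $k$, we have $\|a_k\|\le C^{k+1}$ and $a_0,\dots,a_k$ have a common denominator at most $C^{k+1}$. In that case $\sum a_kx^k/k!$ is called an \emph{$E$-function}. The \emph{order} of an $E$-function is the least order of a non-zero homogeneous linear differential equation over $\Qb(x)$ which it satisfies.

Let $\cA$ be the field of those elements of $\Qb((x))$ which are algebraic over $\Qb(x)$. For $\sigma\in\Q\setminus\Z_{\le0}$ we define operators on convergent series by
\[
J_\sigma\Bigl(\sum_{k\ge0}a_kx^k\Bigr)=\sum_{k\ge0}\frac{a_k}{k+\sigma}x^k,
\qquad Sf=\frac{f(x)-f(0)}{x}.
\]
Thus $J_\sigma f=x^{-\sigma}\int_0^xt^{\sigma-1}f(t)\,dt$ when $\sigma>0$.

\begin{definition}
Let $\cM$ be the smallest $\Qb$-algebra of convergent series in $\C[[x]]$ which
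\begin{itemize}
\item contains all $G$-functions,
\item contains $E(u(x))$ for every $E$-function $E$ and every $u\in\cA\cap\Qb[[x]]$, and
\item is stable under $S$ and all the $J_\sigma$.
\end{itemize}
We call its elements \emph{mixed functions}.
\end{definition}

For instance, if $u_i,v_i$ are algebraic power series over $\Qb$, then every iterated integral from $0$ to $x$ of the forms $e^{u_i(t)}v_i(t)\,dt$ is a mixed function.

\begin{theorem}\label{main}
Let $f_1,\dots,f_m\in\cM$ be linearly independent over $\cA$. Let $d\ge1$ and $\varepsilon>0$. There exists $c>0$ with the following property. If $K$ is a number field of degree at most $d$ and $\xi\in K$ satisfies
\begin{equation}\label{small}
0<|\xi|\le H(\xi)^{-\varepsilon},\qquad H(\xi)\ge c,
\end{equation}
then the $f_j$ converge at $\xi$, and $f_1(\xi),\dots,f_m(\xi)$ are linearly independent over $K$.
\end{theorem}

Applying the theorem to monomials, we obtain the following.

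\begin{corollary}\label{poly}
Let $f_1,\dots,f_m\in\cM$ be algebraically independent over $\Qb(x)$. Let $d,\delta\ge1$ and $\varepsilon>0$. There exists $c>0$ such that, for $[K:\Q]\le d$ and $\xi\in K$ satisfying \eqref{small}, no non-zero polynomial over $K$ of degree at most $\delta$ vanishes at $(f_1(\xi),\dots,f_m(\xi))$.
\end{corollary}

In particular, a transcendental mixed function, such as \eqref{example}, is irrational at all but finitely many of the reduced fractions $p/q$ with $0<|p|\le q^{1-\varepsilon}$. For the operators considered by Hermite and Kawashima we get the next statement.

\begin{theorem}\label{Hermite}
Let $a,b\in\Qb[z]$, where $a$ is monic of degree $m$ and has a multiple root, and $\deg b\le m-1$. Assume that

$(i)$ the residues of $b/a$ at the roots of $a$ are rational, and their sum is not a negative integer;

$(ii)$ $a$ and $na'+b$ are coprime for every positive integer $n$.

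\noindent
For $0\le j\le m-2$, let $f_j\in z^{-1}\Qb[[1/z]]$ be the solution of $-af_j'+bf_j=z^{m-2-j}$. Let $d,\delta\ge1$ and $\varepsilon>0$. There exists $c>0$ such that, if $[K:\Q]\le d$ and $\beta\in K$ satisfies $|\beta|\ge H(\beta)^{\varepsilon}$ and $H(\beta)\ge c$, then no non-zero polynomial over $K$ of degree at most $\delta$ vanishes at $(f_0(\beta),\dots,f_{m-2}(\beta))$.
\end{theorem}

Condition $(ii)$ is the coprimality hypothesis in the non-vanishing theorem of \cite{Kaw}.

\begin{remark}
The pair $1,\sqrt{1+x}$ shows that $\cA$ cannot be replaced by $\Qb(x)$ in Theorem~\ref{main}. As in the theory of $G$-functions, $c$ depends on $d$, so we do not prove that any single value is transcendental. We treat only complex values. We also give no value for $c$, since Section~\ref{proof} uses a compactness argument.
\end{remark}

\noindent\textbf{Outline of the article.}
In Section~\ref{deform} we replace each factor $E(u(x))$ by $E(\lambda u(x))$. This expresses $f(\xi)$ as a sum $\sum_i g_i(\xi)e_i(\xi,1)$, where the $g_i$ are fixed $G$-functions and the $e_i(\xi,\lambda)$ are $E$-functions of $\lambda$ which vary with $\xi$. Sections~\ref{Pade} to~\ref{estimates} show that such a sum can vanish only term by term. We construct Pad\'e-type approximants in Section~\ref{Pade}, prove their non-vanishing in Section~\ref{nonvanishing} and estimate them in Section~\ref{estimates}. Section~\ref{proof} turns the vanishing of the $e_i(\xi,1)$ into a relation between functions of $x$, which proves Theorem~\ref{main}. Section~\ref{application} deduces Theorem~\ref{Hermite}.

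Several classical ideas are used. Lemma~\ref{reduction} is a form of Hermite reduction with bounds. The use of polynomials in the solutions of a dual system is close to G.~V.~Chudnovsky's graded Pad\'e approximations \cite{Chud}. The comparison of Hilbert functions goes back to Siegel and Shidlovskii. Section~\ref{nonvanishing} adapts the Wronskian argument of Thue and Roth \cite{Roth}.

\section{Deformation of mixed functions}\label{deform}
Put $\theta=x\frac{d}{dx}$, so that $J_\sigma$ is the inverse of $\theta+\sigma$ on power series.

\subsection{Sequences of linear size}
A sequence $(r_l)_{l\ge0}$ in $\Qb(x)$ is \emph{of linear size} if there are a number field $K$, a non-zero $Q\in K[x]$ and $C>0$ such that, for all $l$:
\begin{itemize}
\item $R_l=Q^{l+1}r_l$ lies in $K[x]$ and $\deg R_l\le C(l+1)$;
\item $\|R_l\|\le C^{l+1}$, and the coefficients of $R_0,\dots,R_l$ have a common denominator at most $C^{l+1}$.
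\end{itemize}
One may replace $Q$ by any non-zero multiple. Hence these sequences are stable under sums, shifts of the index, differentiation, multiplication by a fixed rational function, and the convolution $\sum_j\binom{l}{j}r_js_{l-j}$. We also use the following fact.

\begin{quote}
$(*)$ Let $t=x-p$ with $p\in\Qb$, or $t=1/x$, and let $G$ be a $G$-function. If $(r_l)$ is of linear size, then so is the sequence obtained by truncating the Laurent series $r_l\,G(t)\in\Qb((t))$ at a fixed order.
\end{quote}
Indeed, the truncation involves only the first $O(l)$ coefficients of each of $R_l$, $Q^{-l-1}$ and $G$.

\begin{lemma}\label{reduction}
Let $g$ be a $G$-function, $\sigma\in\Q$, and $(r_l)$ a sequence of linear size. There are finitely many sequences $(s_{i,l})_l$ of linear size and a finite-dimensional $\Qb$-subspace $\mathcal S$ of $\Qb(x)$ such that
\[
r_lg-(\theta+\sigma)\sum_is_{i,l}\,\theta^ig\in\mathcal S\,g\qquad(l\ge0).
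\]
\end{lemma}

\begin{proof}
We may assume $g\ne0$. Let $\Lambda=\sum_ja_j(x)\theta^j\in\Qb[x][\theta]$ be a non-zero operator of least order which kills $g$. Put $\Lambda^\dagger=\sum_j(-\theta-\sigma)^j\circ a_j$. Repeated use of $(\theta+\sigma)(uv)=v\,\theta u+u\,(\theta+\sigma)v$ gives operators $\Lambda_i\in\Qb[x][\theta]$ with
\[
g\,\Lambda^\dagger P=(\theta+\sigma)\sum_i(\Lambda_iP)\,\theta^ig\qquad(P\in\Qb(x)).
\]
It therefore suffices to find $(P_l)$ of linear size such that the $r_l-\Lambda^\dagger P_l$ span a space of finite dimension.

Let $p$ be $\infty$ or a root of $Q$, with local parameter $t$ as in $(*)$. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{An2}, the operator $\Lambda$ and its adjoint are Fuchsian. Moreover, at $p$ each of them has a basis of solutions which are finite sums of terms $t^\rho(\log t)^kG(t)$, with $\rho\in\Q$ and $G$ a $G$-function. The same holds for $\Lambda^\dagger$ and its adjoint, because $\Lambda^\dagger$ is the adjoint of $\Lambda$ conjugated by $x^{\sigma-1}$.

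Write $\Lambda^\dagger t^\rho=t^{\rho+\nu}(\chi(\rho)+O(t))$ with $\chi$ a non-zero polynomial. Choose an integer $C\ge1$ such that $\chi$ has no real root $\le-C$. Solving term by term, we find a Laurent polynomial $P_{l,p}$ in $t$, with exponents $\le-C$, such that $r_l-\Lambda^\dagger P_{l,p}$ has only exponents $>\nu-C$.

By variation of constants, the equation $\Lambda^\dagger y=r_l$ has a solution $y=\sum_iy_i\int z_ir_l\,dt$. Here $y_i$ and $z_i$ are fixed sums of the above type, and we integrate term by term. Let $y^-$ be the part of $y$ with exponents $\le-C$. Then $\Lambda^\dagger(y^--P_{l,p})$ has only exponents $>\nu-C$. Looking at the least exponent of $y^--P_{l,p}$, and at the highest power of $\log t$ that goes with it, we get $y^-=P_{l,p}$.

Only the first $O(l)$ coefficients of $y_i$, $z_i$ and $r_l$ contribute to $y^-$. The integration introduces bounded powers of numbers $1/(\rho+j)$, where $\rho$ lies in a fixed finite subset of $\Q$ and $j$ is an integer with $|j|=O(l)$. These numbers have a common denominator $e^{O(l)}$. Hence $(P_{l,p})_l$ is of linear size.

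Put $P_l=\sum_pP_{l,p}$. The poles of $r_l-\Lambda^\dagger P_l$ lie in a fixed finite set and have bounded order, as required.
\end{proof}

\subsection{Admissible series}
A series $F(x,\lambda)=\sum_{l\ge0}c_l(x)\lambda^l/l!\in\Qb[[x,\lambda]]$ is \emph{admissible} if:

\smallskip
(A1) $F$ is $D$-finite, that is, its partial derivatives span a space of finite dimension over $\Qb(x,\lambda)$;

(A2) $F$ converges on $\{|x|<r\}\times\C$ for some $r>0$;

(A3) $c_l=\sum_ir_{i,l}\,g_i$, with finitely many $G$-functions $g_i$ and sequences $(r_{i,l})_l$ of linear size.

\smallskip\noindent
Admissible series form a $\Qb$-algebra which is stable under $\partial_x$ and $\partial_\lambda$.

\begin{proposition}\label{lift}
Every mixed function equals $F(x,1)$ for some admissible series $F$.
\end{proposition}

\begin{proof}
A $G$-function of $x$ is admissible. The series $E(\lambda u(x))$ clearly satisfies (A1) and (A2). It also satisfies (A3). Indeed, the powers of $u$ are $G$-functions, by Eisenstein's theorem. The coordinates of $u^l$ in the power basis of $\Qb(x,u)$ over $\Qb(x)$ are entries of the $l$-th power of a fixed matrix, so they are of linear size.

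The operators $S$ and $J_\sigma$, acting on $x$, commute with the substitution $\lambda=1$. It remains to show that they preserve admissibility. They preserve (A2). They preserve (A1) because the Hadamard product of two $D$-finite series is $D$-finite \cite{Lip}. By $(*)$, the coefficients of a fixed power of $x$ in the $c_l$ form a sequence of linear size. This gives (A3) for $SF$.

For $J_\sigma F$, apply Lemma~\ref{reduction} to each term of (A3). We obtain $J_\sigma c_l=c_l^*+h_l$, where $(c_l^*)$ has the form (A3), and the $h_l$ lie in a fixed finite-dimensional $\Qb$-space of $G$-functions divided by powers of $x$. In a basis of this space, the coordinates of $h_l$ are fixed linear combinations of finitely many Laurent coefficients of $J_\sigma c_l-c_l^*$. By $(*)$ they are of linear size.
\end{proof}

\section{Pad\'e-type approximants in two variables}\label{Pade}
This section and the next two are devoted to the following statement. It is essential that $c$ depends on the $E$-functions only through their order, because in Section~\ref{proof} they will vary with $\xi$.

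\begin{proposition}\label{separation}
Let $g_1,\dots,g_m$ be $G$-functions which are linearly independent over $\cA$. Let $n,d\ge1$ and $\varepsilon>0$. There exists $c>0$ with the following property. Let $[K:\Q]\le d$, let $\xi\in K$ satisfy \eqref{small}, and let $e_1,\dots,e_m\in K[[\lambda]]$ be $E$-functions of order at most $n$. If
\begin{equation}\label{relation}
\sum_{i=1}^mg_i(\xi)e_i(1)=0,
\end{equation}
then $e_1(1)=\dots=e_m(1)=0$.
\end{proposition}

We assume that \eqref{relation} holds and that some $e_i(1)$ is non-zero. We put $h=\log H(\xi)$ and show that $h$ is bounded. We may suppose $\varepsilon\le1$. After increasing $d$, we may also suppose that $K$ contains a fixed number field $K_0$ with $g_i\in K_0[[x]]$. The positive numbers $c_1,c_2,\dots$ depend only on $g_1,\dots,g_m,n,d,\varepsilon$. We assume throughout that $h$ exceeds a sufficiently large number of this kind.

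\subsection{The dual systems}
Using derivatives of $g_1,\dots,g_m$, complete them to a basis $g_1,\dots,g_M$ of the $K_0(x)$-space spanned by all their derivatives. The column $\boldsymbol g={}^t(g_1,\dots,g_M)$ satisfies a system $\boldsymbol g'=\Gamma\boldsymbol g$ over $K_0(x)$. Fix a non-zero $q\in\cO_{K_0}[x]$ such that $q\Gamma$ is polynomial, and an upper bound $\gamma$ for the degrees of $q$ and $q\Gamma$. Since $h$ is large, the $g_i$ converge on $|x|\le2|\xi|$, and $q$ has no root there other than $0$. Put
\[
\kappa=\lceil d(9+2\gamma)/\varepsilon\rceil .
\]

Let $A\in\mathrm{GL}_M(K[[x-\xi]])$ be the solution of $A'=-A\Gamma$ with $A(\xi)=I$. It is holomorphic on $|x-\xi|<|\xi|$, and
\begin{equation}\label{dualG}
A(x)\boldsymbol g(x)=\boldsymbol g(\xi).
\end{equation}
We need a similar formula for the $e_i$.

\begin{lemma}\label{dualE}
For each $i$ there are a row $\boldsymbol b_i$ and a column $\boldsymbol e_i$, of the same length at most $n$, such that $\boldsymbol b_i(\lambda)\boldsymbol e_i(\lambda)=e_i(1)$ and:

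$(i)$ $\boldsymbol b_i$ has entries in $K[[\lambda-1]]$ and solves a linear differential system over $K(\lambda)$ with no pole at $1$;

$(ii)$ the entries of $\boldsymbol e_i$ are $K(\lambda)$-linear combinations of derivatives of $e_i$.
\end{lemma}

\begin{proof}
We may assume that $e_i$ is non-zero, of order $r$. By Andr\'e's theorem (\cite[\S4]{An2}, see also \cite[\S2]{Beukers}), its minimal equation has a basis of solutions $y_1,\dots,y_r$ which are holomorphic at $1$. The equation is defined over $K(\lambda)$, so we can take them in $K[[\lambda-1]]$. Let $Z$ be their Wronskian matrix. Truncating the Laurent expansion of $Z^{-1}$, we find $\Pi\in\mathrm{GL}_r(K(\lambda))$ with $\Pi Z\in\mathrm{GL}_r(K[[\lambda-1]])$. Take
\[
\boldsymbol b_i=(y_1(1),\dots,y_r(1))(\Pi Z)^{-1},\qquad
\boldsymbol e_i=\Pi\cdot{}^t(e_i,e_i',\dots,e_i^{(r-1)}).
\]
The vector $(\Pi Z)^{-1}\boldsymbol e_i$ consists of the coordinates of $e_i$ in the basis $(y_j)$. This gives the formula.
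\end{proof}

\subsection{Relations among the dual solutions}
Let $k_1=K(x,g_1,\dots,g_M)$, and let $k_0$ be the algebraic closure of $K(x)$ in $k_1$. Let $k_2$ be the field generated over $K(\lambda)$ by all derivatives of the $e_i$. Put
\[
k=k_0(\lambda),\qquad \cF=k_1k_2 .
\]
We regard all these fields as fields of meromorphic functions near $(\xi,1)$. The field $k_0$ is the compositum of $K$ and of the corresponding field for $K_0$. So it is spanned over $K(x)$ by a fixed finite set of algebraic power series $\eta_j$.

The field $k$ is algebraically closed in $\cF$. To see this, note that the elements of $k_2\subset K((\lambda))$ are meromorphic on $\C$, so $k_2/K(\lambda)$ is a regular extension. The extension $k_1/k_0$ is regular by definition. Since $k_1$ and $k_2$ are linearly disjoint over $K$, the extensions $\cF/k_1(\lambda)$ and $k_1(\lambda)/k$ are regular by base change.

For $D\ge0$, let $R_D$ be the $k$-space spanned by the products $\varphi\psi$, where $\varphi$ is a monomial of degree $D$ in the entries of $A$, and $\psi$ is a monomial of degree $D$ in the entries of $\boldsymbol b_1,\dots,\boldsymbol b_m$. We have $1\le\dim R_D\le(D+1)^{M^2+mn}$. Since this growth is polynomial, there is $D$ with $1\le D\le c_1$ and
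\begin{equation}\label{Hilbert}
\dim R_D-\dim R_{D-1}\le\frac{\dim R_D}{2\kappa^2}.
\end{equation}
We fix such a $D$, and put $N=\dim R_D$ and $N_0=\lceil c_1+1\rceil^{M^2+mn}$. Then $N_0$ bounds $N$, the number of monomials $\varphi$ and the number of monomials $\psi$.

Choose a maximal $k_0$-independent family $(\varphi_i)$ of monomials $\varphi$, and a maximal $K(\lambda)$-independent family $(\psi_j)$ of monomials $\psi$. The fields $\C((x-\xi))$ and $K((\lambda-1))$ are linearly disjoint over $K$. Hence the products $\varphi_i\psi_j$ form a $k$-basis of $R_D$. We denote them by $\Phi_1,\dots,\Phi_N$.

\begin{lemma}\label{Cramer}
There are a set $\mathcal I\subset\{1,\dots,N\}$ with at most $N/(2\kappa^2)$ elements and series $\Delta\ne0$, $\Delta_{\nu\iota}$ in $K[[x,\lambda]]$ such that
\[
\Delta\,\Phi_\nu=\sum_{\iota\in\mathcal I}\Delta_{\nu\iota}\Phi_\iota\qquad(1\le\nu\le N).
\]
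Each of these series is a finite sum of terms $P(x,\lambda)G(x)E(\lambda)$. Here $P\in\cO_K[x,\lambda]$, $E\in K[[\lambda]]$ is an $E$-function, and $G$ is a product of at most $N_0+1$ factors taken from the $g_j$ and the $\eta_j$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the field generated over $k$ by the entries of $A$ and of the $\boldsymbol b_i$. Since $\cF/k$ is regular, $\mathcal R\otimes_k\cF$ is an integral domain. Consider
\[
\Omega=\sum_{i=1}^m\Bigl(\sum_jA_{ij}\otimes g_j\Bigr)\Bigl(\sum_j\boldsymbol b_{ij}\otimes\boldsymbol e_{ij}\Bigr)\in R_1\otimes_k\cF .
\]
By \eqref{dualG}, Lemma~\ref{dualE} and \eqref{relation}, the multiplication map $u\otimes v\mapsto uv$ sends $\Omega$ to $0$.

We claim that $\Omega\ne0$. Number the $g_j$ so that $g_1,\dots,g_{M'}$, with $M'\ge m$, is a $k_0$-basis of their span, and write $g_j=\sum_{l\le M'}T_{jl}g_l$. The $T_{jl}$ are fixed algebraic functions, so they are holomorphic at $\xi$. We get $\Omega=\sum_{l\le M'}\Omega_l\cdot(1\otimes g_l)$ with $\Omega_l\in\mathcal R\otimes_k k_0k_2$, and the multiplication map sends $\Omega_l$ to $\sum_{i\le m}(AT)_{il}\,e_i(1)$. For $l\le m$, the value of this function at $\xi$ is $e_l(1)$. So some $\Omega_l$ is non-zero. The functions $g_1,\dots,g_{M'}$ are linearly independent over $k_0k_2$, and the claim follows.

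Multiplication by $\Omega$ therefore embeds $R_{D-1}\otimes\cF$ in $R_D\otimes\cF$. Applying it to a basis of $R_{D-1}$, we obtain $\dim R_{D-1}$ linear relations among the $\Phi_\nu$ which are independent over $\cF$. Their coefficients are $k$-linear combinations of products $g_je_i^{(l)}$. We solve them by Cramer's rule and clear denominators with a polynomial. The bound on $\mathcal I$ is \eqref{Hilbert}.
\end{proof}

\subsection{Construction of the approximants}
Let $V$ be an integer tending to infinity, and put
\[
U=\Bigl\lfloor\frac{V\log V}{h}\Bigr\rfloor,\qquad\text{so that}\qquad V=o(U),\quad V\log V=hU+O(1).
\]
Until the end of Section~\ref{estimates}, $V$ is sufficiently large in terms of all the other data. The symbols $O$ and $o$ may depend on those data, including $\xi$ and the $e_i$.

\begin{lemma}\label{Siegel}
There are polynomials
\[
P_\nu=\sum_{s<U}\sum_{l<V}p_{\nu sl}\,x^s\frac{\lambda^l}{l!}\qquad(1\le\nu\le N),
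\]
not all zero, with $p_{\nu sl}\in\cO_K$ and $\|p_{\nu sl}\|\le e^{c_2U}$, such that the series
\[
\mathfrak R_\iota=\sum_\nu P_\nu\Delta_{\nu\iota}\qquad(\iota\in\mathcal I)
\]
contain no monomial $x^a\lambda^b$ with both $a<\kappa U$ and $b<\kappa V$.
\end{lemma}

\begin{proof}
We use Siegel's lemma in the following form. A system of $\tau$ homogeneous linear equations in $r>\tau$ unknowns, whose coefficients lie in $\cO_K$ and have $\|\cdot\|\le B$, has a non-zero solution in $\cO_K$ with $\|\cdot\|\le C_K(C_KrB)^{\tau/(r-\tau)}$.

Let $\delta_{ab}$ be the coefficient of $x^a\lambda^b/b!$ in one of the $\Delta_{\nu\iota}$. Lemma~\ref{Cramer} gives
\begin{equation}\label{coefficients}
\|\delta_{ab}\|\le c_3^{\,a}\,e^{O(b+1)},\qquad c_3\ge1 .
\end{equation}
It also shows that all the $\delta_{ab}$ with $a<\kappa U$ and $b<\kappa V$ have a common denominator at most $e^{c_4U+O(V)}$. There are $NUV$ unknowns and at most $NUV/2$ equations, with coefficients $\binom{b}{l}\delta_{a-s,b-l}$. Since $V=o(U)$, the lemma follows.
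\end{proof}

We put
\begin{equation}\label{auxiliary}
\Xi=\sum_\nu P_\nu\Phi_\nu\in K[[x-\xi,\lambda-1]],\qquad\text{so that}\qquad
\Delta\,\Xi=\sum_{\iota\in\mathcal I}\mathfrak R_\iota\Phi_\iota .
\end{equation}
The series $\Xi$ is non-zero, because the $\Phi_\nu$ are linearly independent over $k$.

\section{Non-vanishing of the approximants}\label{nonvanishing}
The aim of this section is the following bound for the vanishing of $\Xi$ at $(\xi,1)$. It rests on two facts: $c_2$ does not depend on $h$, and $V=o(U)$.

\begin{proposition}\label{Roth}
For some $a<U$ and $b<V$, the coefficient of $(x-\xi)^a(\lambda-1)^b$ in $\Xi$ is non-zero.
\end{proposition}

We first record two estimates. The vector $\boldsymbol\varphi$ of all monomials of degree $D$ in the entries of $A$ solves a system over $K_0(x)$. This system is a symmetric power of a sum of copies of the dual of $\boldsymbol y'=\Gamma\boldsymbol y$. Let $\Theta_s$ be the matrix such that $\boldsymbol y^{(s)}/s!=\Theta_s\boldsymbol y$ for all its solutions.

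By Chudnovsky's theorem \cite{CC}, a system which has a solution made of $G$-functions linearly independent over $\Qb(x)$ satisfies Galochkin's condition. That is, the denominators of its divided derivatives grow at most geometrically. This condition passes to duals, sums and symmetric powers \cite[Chapters IV and VI]{An1}. Since $D\le c_1$, we obtain:

\begin{quote}
(G) The entries of $q^s\Theta_s$ are polynomials of degree at most $\gamma s$, with $\|q^s\Theta_s\|\le c_5^{\,s+1}$. The coefficients of all $q^j\Theta_j$ with $j\le s$ have a common denominator at most $c_5^{\,s+1}$.
\end{quote}

The vector $\boldsymbol\psi$ of all monomials $\psi$ solves a system over $K(\lambda)$ with no pole at $1$. So its Taylor coefficients at $1$ of order less than $2V$ have $\|\cdot\|\le e^{O(V)}$ and a common denominator $(2V)!\,e^{O(V)}$. This gives:

\begin{quote}
(E) The Taylor coefficients at $1$, of order less than $2V$, of the functions $\psi_j\lambda^l/l!$ with $l<V$ have $\|\cdot\|\le e^{o(U)}$. They have a common denominator at most $e^{3hU+o(U)}$.
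\end{quote}

\subsection{Wronskians}
\begin{lemma}\label{Wronskian}
Let $Y$ be a fundamental matrix at $t_0\in K$ of a system of size $N_1$ over $K(t)$ with no pole at $t_0$. Let $\boldsymbol y$ be a solution of this system, and let $P\ne0$ be an $r\times N_1$ matrix over $K[t]$. Define $P^{[s]}$ by $(PY)^{(s)}/s!=P^{[s]}Y$, and view each $P^{[s]}$ as a row of length $rN_1$. Let $\rho\le rN_1$ be the dimension of the span of these rows over $K(t)$.

Suppose that the $K$-span of the entries of $P\boldsymbol y$ contains $\tau$ independent functions which vanish to order at least $T$ at $t_0$. Then the matrix $(P^{[s]})_{0\le s<\rho}$ has a non-zero $\rho\times\rho$ minor which vanishes to order at least $\tau(T-\rho)$ at $t_0$.
\end{lemma}

\begin{proof}
The rows $P^{[s]}Y$, $s\ge0$, form the Wronskian matrix of the entries of $PY$, up to factorials. Hence these entries span a $\C$-space of dimension $\rho$, and the first $\rho$ rows are independent. This space contains the $\tau$ given functions. Complete them to a basis. The Wronskian of this basis vanishes to order at least $\tau(T-\rho)$, and every $\rho\times\rho$ minor of $(P^{[s]}Y)_{s<\rho}$ is a constant multiple of it. We conclude because $Y^{-1}$ is holomorphic at $t_0$.
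\end{proof}

\begin{lemma}\label{orderE}
Fix $B>0$. Let $\chi=\sum_j\sum_{l<V}q_{jl}\,\psi_j\lambda^l/l!$ be non-zero, with $q_{jl}\in\cO_K$ and $\|q_{jl}\|\le e^{BU}$. Then
\[
\ord_{\lambda=1}\chi\le\Bigl(\frac{dN_0B}{h}+o(1)\Bigr)V .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Wronskian} to $\boldsymbol\psi$, with $r=\tau=1$. Then $\rho\le N_0$. The polynomials $\sum w_l\lambda^l/l!$ with $w_l\in\cO_K$ form a ring which contains $\cO_K[\lambda]$ and is stable under differentiation. So, after multiplying the minor by a fixed polynomial, we obtain a non-zero polynomial
\[
W=\sum_{l}w_l\frac{\lambda^l}{l!},\qquad w_l\in\cO_K,\qquad \|w_l\|\le B':=e^{N_0BU+O(V)},
\]
with $\ord_1W\ge\ord_1\chi-N_0$. Let $l_0$ be the least index with $w_{l_0}\ne0$, and put $W_0=l_0!\,\lambda^{-l_0}W$. Then $|W_0(\lambda)|\le B'e^{|\lambda|}$. Also $|W_0(0)|\ge B'^{\,1-d}$, because the norm of $w_{l_0}$ is a non-zero integer. Jensen's formula on the disc $|\lambda|\le V$ gives
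\[
(\ord_1W)\log V\le d\log B'+V .
\]
Since $U\le V\log V/h$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{Roth}}
Consider the matrix of the coefficients of $\Xi$, with rows indexed by the functions $x^s\varphi_i$ and columns indexed by the functions $\psi_j\lambda^l/l!$. Let $r$ be its rank, so that $1\le r\le N_0V$. Choose $r$ independent rows, and view them as functions $\chi_1,\dots,\chi_r$ of $\lambda$. Choose $r$ independent columns, and view them as functions $\omega_1,\dots,\omega_r$ of $x$. Then $\Xi=\sum_{\mu,\mu'}C_{\mu\mu'}\omega_\mu\chi_{\mu'}$ for some $(C_{\mu\mu'})\in\mathrm{GL}_r(K)$.

Write $\Xi=\sum_b\Xi_b(x)(\lambda-1)^b$, and let $\tau$ be the dimension of the $K$-span of $\Xi_0,\dots,\Xi_{V-1}$. Then $\tau$ is also the rank of the matrix of the first $V$ Taylor coefficients of $\chi_1,\dots,\chi_r$ at $1$. We claim that
\begin{equation}\label{proportion}
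\tau\ge\vartheta r,\qquad\text{where }\vartheta=\frac1{12dN_0}.
\end{equation}
Suppose not. By (E) and Siegel's lemma, applied to $\tau$ equations, some non-zero combination $\chi=\sum n_\mu\chi_\mu$ vanishes to order at least $V$ at $1$, with $n_\mu\in\cO_K$ and
\[
\log\|n_\mu\|\le2\vartheta(c_2+3h)U+o(U).
\]
Lemma~\ref{orderE} applies to $\chi$ with $B=2c_2+6\vartheta h$. It gives $1\le 2dN_0c_2/h+\frac12+o(1)$. This is false because $h$ is large, and \eqref{proportion} follows.

Now suppose that the proposition fails. Then $\Xi_0,\dots,\Xi_{V-1}$ vanish to order at least $U$ at $\xi$. Write ${}^t(\omega_1,\dots,\omega_r)=P\boldsymbol\varphi$, where $P$ is a matrix over $\cO_K[x]$ of degree less than $U$ with $\|P\|\le e^{c_2U}$. We apply Lemma~\ref{Wronskian}. Here $\rho\le N_0r=O(V)=o(U)$, and
\[
P^{[s]}=\sum_{j=0}^s\frac{P^{(s-j)}}{(s-j)!}\,\Theta_j .
\]
By (G), for $s<\rho$ some non-zero integer multiple of $q^sP^{[s]}$ has entries in $\cO_K[x]$, of degree at most $2U$ and with $\|\cdot\|\le e^{(c_2+1)U}$. We thus obtain a non-zero $W\in\cO_K[x]$ with
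\[
(1+\deg W)\|W\|\le e^{(c_2+2)\rho U},\qquad \ord_\xi W\ge\tau(U-\rho).
\]
The norm of $W$ from $K[x]$ to $\Q[x]$ has integer coefficients. It is divisible by the minimal polynomial of $\xi$ raised to the power $[K:\Q(\xi)]\ord_\xi W$. Comparing Mahler measures gives $h\ord_\xi W\le(c_2+2)\rho U$. Together with \eqref{proportion}, this yields
\[
\vartheta h\le N_0(c_2+2)+o(1),
\]
which is false because $h$ is large. \qed

\section{Estimates}\label{estimates}
Order the exponents $(a,b)$ by the value of $a/U+b/V$, breaking ties by the value of $a$. Let $\varpi\,(x-\xi)^a(\lambda-1)^b$ be the first non-zero term of $\Xi$. Then $\varpi\in K$, and Proposition~\ref{Roth} gives $a<2U$ and $b<2V$.

\begin{lemma}\label{lower}
We have $\log|\varpi|\ge-\bigl(d(4+2\gamma)h+c_6\bigr)U$.
\end{lemma}

\begin{proof}
The entries of $\boldsymbol\varphi(\xi)$ are $0$ or $1$, and the Taylor coefficients of $\boldsymbol\varphi$ at $\xi$ are the vectors $\Theta_s(\xi)\boldsymbol\varphi(\xi)$. By (G), (E) and Leibniz's rule,
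\[
\varpi=\frac{W(\xi)}{n_0\,q(\xi)^a},
\]
where $W\in\cO_K[x]$ has degree at most $(1+2\gamma)U$ and $n_0$ is a positive integer. Both $n_0$ and $(1+\deg W)\|W\|$ are at most $e^{(3h+c_7)U}$. Since $W(\xi)\ne0$, the product formula gives
\[
\log|W(\xi)|\ge-(d-1)(3h+c_7)U-d(1+2\gamma)hU .
\]
Finally, $|q(\xi)|$ is bounded in terms of $q$, because $|\xi|<1$.
\end{proof}

\begin{lemma}\label{upper}
We have $\log|\varpi|\le\bigl(-\kappa\varepsilon h+2dh+c_8\bigr)U$.
\end{lemma}

\begin{proof}
Choose $0<r_0\le1$ such that the $\boldsymbol b_i$ are holomorphic on $|\lambda-1|\le r_0$. We work on the polydisc $|x-\xi|\le|\xi|/2$, $|\lambda-1|\le r_0$.

By \eqref{coefficients}, the coefficient of $x^s\lambda^l/l!$ in $\mathfrak R_\iota$ has modulus at most $e^{c_2U+o(U)}c_3^{\,s}e^{O(l)}$. It vanishes unless $s\ge\kappa U$ or $l\ge\kappa V$. We have $4c_3|\xi|\le1$ since $h$ is large. So on the polydisc
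\[
|\mathfrak R_\iota|\le e^{c_2U+o(U)}\Bigl((2c_3|\xi|)^{\kappa U}+\frac{1}{(\kappa V)!}\Bigr)\le e^{(-\kappa\varepsilon h+c_9)U}.
\]
Here we used $|\xi|\le e^{-\varepsilon h}$ and $\log\,(\kappa V)!=\kappa hU+o(U)$. By \eqref{auxiliary}, the same bound holds for $\Delta\,\Xi$, up to a factor $O(1)$.

The first term of $\Delta\,\Xi$ at $(\xi,1)$ is the product of the first terms of $\Delta$ and of $\Xi$. The first term of $\Delta$ may depend on $V$. However, its exponent is minimal for the product order in the support of $\Delta$, so it is one of finitely many terms. Cauchy's inequality therefore gives
\[
|\varpi|\le O(1)\,(2/|\xi|)^{2U}r_0^{-2V}e^{(-\kappa\varepsilon h+c_9)U}.
\]
We conclude with Liouville's inequality $|\xi|\ge e^{-dh}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{separation}}]
We have $\kappa\varepsilon\ge d(9+2\gamma)$. Hence Lemmas~\ref{lower} and~\ref{upper} give $3dh\le c_6+c_8$, and $h$ is bounded.
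\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
By Proposition~\ref{lift}, we have $f_j=F_j(x,1)$ with $F_j$ admissible. The series $F_1,\dots,F_m$ are linearly independent over $\cA(\lambda)$. Otherwise we could take a relation with coprime coefficients in $\cA[\lambda]$ and put $\lambda=1$.

Using partial derivatives, complete them to a basis $F_1,\dots,F_n$ of the $\cA(\lambda)$-space spanned by all their partial derivatives. The column $\boldsymbol F={}^t(F_1,\dots,F_n)$ satisfies
\[
\partial_\lambda\boldsymbol F=B\boldsymbol F,\qquad\partial_x\boldsymbol F=\widetilde B\boldsymbol F,
\]
with matrices $B,\widetilde B$ over $\cA(\lambda)$. Since the $F_j$ are independent, the operators $\nabla\boldsymbol q=\partial_\lambda\boldsymbol q+\boldsymbol qB$ and $\widetilde\nabla\boldsymbol q=\partial_x\boldsymbol q+\boldsymbol q\widetilde B$ on row vectors commute.

Among the $G$-functions that occur in (A3) for $F_1,\dots,F_n$, choose a maximal $\cA$-independent family $(g_i)$. Then
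\[
\boldsymbol F=\sum_ig_i(x)\,\boldsymbol E_i(x,\lambda),\qquad\boldsymbol E_i\in\cA[[\lambda]]^n .
\]
The independence of the $g_i$ gives $\partial_\lambda\boldsymbol E_i=B\boldsymbol E_i$. The entries of $\boldsymbol E_i$ are finite $\cA$-linear combinations of series $\sum r_l\lambda^l/l!$ with $(r_l)$ of linear size.

Let $\xi\ne0$ be a sufficiently small algebraic number. Then we can put $x=\xi$ in all these identities. The entries of $\boldsymbol E_i(\xi,\lambda)$ are $E$-functions, with coefficients in an extension of $\Q(\xi)$ of bounded degree. Every $\Qb$-linear combination of these entries has order at most $n$.

Suppose that the theorem is false. Then there are number fields $K_s$ ($s\ge1$) of degree at most $d$, points $\xi_s\in K_s$ with $0<|\xi_s|\le H(\xi_s)^{-\varepsilon}$ and $H(\xi_s)\to\infty$, and non-zero rows $\boldsymbol v_s\in K_s^m\times\{0\}^{n-m}$ such that $\boldsymbol v_s\boldsymbol F(\xi_s,1)=0$. For large $s$, Proposition~\ref{separation} gives
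\begin{equation}\label{vanish}
\boldsymbol v_s\boldsymbol E_i(\xi_s,1)=0\qquad\text{for all } i.
\end{equation}

\subsection{Specialization}
Fix a non-principal ultrafilter on the indices $s$. The words ``almost all'' refer to it. Let $\KK$ be the corresponding ultrapower of $\Qb$. It is an algebraically closed field containing $\Qb$. Since $\xi_s\to0$, the map $u\mapsto(u(\xi_s))_s$ embeds $\cA$ in $\KK$. A sequence in $\Qb(\lambda)$ of bounded degree defines an element of $\KK(\lambda)$. A sequence in $\Qb[[t]]$ defines an element of $\KK[[t]]$, coefficient by coefficient.

The next lemma expresses the well-known fact that the exponents of an integrable system do not depend on the parameters.

\begin{lemma}\label{residue}
Let $\partial$ be a derivation of $\KK$, acting on $\KK((t))$ through the coefficients. Let $\nabla_t$ and $\nabla_\partial$ be commuting additive operators on a finite-dimensional $\KK((t))$-space, which satisfy Leibniz's rule with respect to $d/dt$ and $\partial$ respectively. If $\nabla_t\boldsymbol p=a\boldsymbol p$ with $\boldsymbol p\ne0$ and $a\in\KK((t))$, then $\partial(\res a\,dt)=0$.
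\end{lemma}

\begin{proof}
Put $\rho=\partial(\res a\,dt)$, and write $\partial a=\rho/t+db/dt$ with $b\in\KK((t))$. The operators $X=t(\nabla_t-a)$ and $Y=\nabla_\partial-b$ satisfy $XY-YX=\rho$ and $X\boldsymbol p=0$.

Suppose $\rho\ne0$. Let $\mathcal V_j$ be the $\KK$-span of $\boldsymbol p,Y\boldsymbol p,\dots,Y^j\boldsymbol p$, with $\mathcal V_{-1}=0$. The operator $X$ is $\KK$-linear, and $Y\mathcal V_j\subset\mathcal V_{j+1}$. By induction, $XY^j\boldsymbol p\equiv j\rho\,Y^{j-1}\boldsymbol p$ modulo $\mathcal V_{j-2}$ for $j\ge1$. Hence $X^jY^j\boldsymbol p=j!\,\rho^j\boldsymbol p\neq0$ and $X^{j+1}Y^j\boldsymbol p=0$. For each $j$, the vector
\[
\sum_{i=0}^j\frac{(-\log t)^i}{i!}X^iY^j\boldsymbol p
\]
is then killed by $X$ and has degree exactly $j$ in $\log t$. So a linear differential system has infinitely many $\KK$-independent solutions over the field $\KK((t))(\log t)$, whose field of constants is $\KK$. This is impossible.
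\end{proof}

\begin{lemma}\label{specialization}
For almost all $s$, no non-zero row $\boldsymbol q\in\Qb(\lambda)^n$ satisfies $\boldsymbol q\,\boldsymbol E_i(\xi_s,\lambda)=0$ for all $i$.
\end{lemma}

\begin{proof}
Such rows, together with $0$, form a subspace $\mathcal N_s$ of $\Qb(\lambda)^n$. It is stable under the specialization $\nabla_s$ of $\nabla$. Suppose that it has dimension $r\ge1$ for almost all $s$. We let the connections act on $r$-th exterior powers.

Let $\boldsymbol p_s$ be a generator of $\bigwedge^r\mathcal N_s$ whose coordinates are coprime polynomials, and let $\delta_s$ be its degree. We have $\nabla_s\boldsymbol p_s=a_s\boldsymbol p_s$ with $a_s\in\Qb(\lambda)$. By coprimality, a common denominator of $B(\xi_s,\lambda)$ is a denominator of $a_s$. Comparing degrees then shows that $a_s$ has bounded degree. So $(a_s)$ defines $a\in\KK(\lambda)$. Let $\delta\in\KK$ be the class of $(\delta_s)$.

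Let $\partial$ be a derivation of $\KK$ over $\Qb$. Its restriction to $\cA$ is $\partial(x)\,d/dx$. Hence the operator $\boldsymbol q\mapsto\partial\boldsymbol q+\partial(x)\boldsymbol q\widetilde B$ on $\KK(\lambda)^n$, where $\partial\lambda=0$, commutes with $\nabla$. We denote it by $\nabla'$.

Take $\lambda_0=(\lambda_{0,s})_s\in\KK$ and $t=\lambda-\lambda_0$. The expansions of the $\boldsymbol p_s$ at the points $\lambda_{0,s}$ define a vector $\boldsymbol p$ over $\KK[[t]]$ with $\nabla\boldsymbol p=a\boldsymbol p$. Its constant term is non-zero, by coprimality. The operator $\nabla'+\partial(\lambda_0)\nabla$ commutes with $\nabla$, and it lies over the derivation of $\KK(\lambda)$ which extends $\partial$ and kills $t$. Both operators extend to $\KK((t))$ by continuity. Lemma~\ref{residue} gives $\partial(\res_{\lambda_0}a\,d\lambda)=0$.

At infinity we take $t=1/\lambda$, the operators $-\lambda^2\nabla$ and $\nabla'$, and the vectors $\lambda^{-\delta_s}\boldsymbol p_s$. Then $a$ is replaced by $a-\delta/\lambda$, and we get $\partial(\res_\infty a\,d\lambda+\delta)=0$. The residues of $a\,d\lambda$ have sum zero. Hence $\partial\delta=0$ for every $\partial$, and so $\delta\in\Qb$. This means that $\delta_s$ takes a single value for almost all $s$.

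By Cramer's rule, $\mathcal N_s$ contains a non-zero row whose entries are, up to sign, coordinates of $\boldsymbol p_s$ or zero. These rows define a non-zero $\boldsymbol q\in\KK[\lambda]^n$ with $\boldsymbol q\boldsymbol E_i=0$ in $\KK[[\lambda]]$ for all $i$. Applying a suitable $\cA$-linear form $\KK\to\cA$ to the coefficients, we may take $\boldsymbol q\in\cA[\lambda]^n$. Then $\boldsymbol q\boldsymbol F=0$, which contradicts the independence of the $F_j$.
\end{proof}

\subsection{End of the proof}
Take $s$ for which \eqref{vanish} and the conclusion of Lemma~\ref{specialization} hold. Let
\begin{equation}\label{operator}
\sum_{j=0}^{r}a_{j,s}\nabla_s^{\,j}\boldsymbol v_s=0,\qquad a_{j,s}\in\Qb[\lambda],\quad a_{r,s}\ne0,
\end{equation}
be a relation with $r$ minimal. Then $1\le r\le n$, and we may assume that $r$ does not depend on $s$. By Cramer's rule, we can take the $a_{j,s}$ of bounded degree.

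The operator $\Lambda_s=\sum_ja_{j,s}\partial_\lambda^j$ kills all the $E$-functions $\boldsymbol v_s\boldsymbol E_i(\xi_s,\lambda)$. By Lemma~\ref{specialization}, no non-zero operator of smaller order does so. Hence $\Lambda_s$ is the least common left multiple of their minimal operators.

We now use the following theorem of Beukers \cite[Theorem~2.5]{Beukers}: if an $E$-function vanishes at a non-zero algebraic point, then all solutions of its minimal equation are holomorphic and vanish at that point. By \eqref{vanish}, all solutions of $\Lambda_s$ are holomorphic and vanish at $1$. So $1$ is a regular singular point of $\Lambda_s$, and $0$ is not a root of the indicial polynomial. It follows that
\begin{equation}\label{indicial}
a_{0,s}\ne0,\qquad\ord_1a_{j,s}>\ord_1a_{0,s}\quad(1\le j\le r).
\end{equation}

Let $\boldsymbol v\in\KK^m\times\{0\}^{n-m}$ and $a_j\in\KK[\lambda]$ be the classes of $(\boldsymbol v_s)$ and $(a_{j,s})$. They satisfy the analogues of \eqref{operator} and \eqref{indicial}. Choose $j_0\le m$ such that the $j_0$-th coordinate of $\boldsymbol v$ is non-zero. Since $f_1,\dots,f_m$ are linearly independent over $\cA$, there is an $\cA$-linear form on $\C((x))$ which sends $f_{j_0}$ to $1$ and the other $f_j$ to $0$. Apply it to the Taylor coefficients of $\boldsymbol F$ at $\lambda=1$. We obtain $\boldsymbol y\in\cA[[\lambda-1]]^n$ with $\partial_\lambda\boldsymbol y=B\boldsymbol y$ and $\boldsymbol v\,\boldsymbol y(1)\ne0$.

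By \eqref{operator}, the series $y=\boldsymbol v\boldsymbol y\in\KK[[\lambda-1]]$ satisfies $\sum_ja_jy^{(j)}=0$. But $y(1)\ne0$, so by \eqref{indicial} the term $a_0y$ has smaller order at $1$ than all the other terms. This contradiction proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{Hermite}}\label{application}
Let $L=-a\frac{d}{dz}+b$ and $x=1/z$. Let $s_i$ be the residue of $b/a$ at the root $\alpha_i$ of $a$. Then $\rho=\sum_is_i$ is the coefficient of $z^{m-1}$ in $b$. A non-zero solution of $Lw=0$ is
\[
w=z^\rho\,\omega(x),\qquad\omega(x)=e^{u(x)}\prod_i(1-\alpha_ix)^{s_i},
\]
where $u\in\Qb(x)$ and $u(0)=0$. By $(ii)$, $b$ does not vanish at a multiple root of $a$. Hence $u\ne0$, and $w$ is transcendental over $\C(z)$.

Put $\tilde a(x)=x^ma(1/x)$. For a series $y(x)$ we have $L(\omega y)=x^{1-m}\tilde a\,\omega\,(\theta+\rho)y$. By $(i)$, the series $f_j$ therefore exists, is unique, and is given by
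\[
f_j=x^{j+1}\,\omega\cdot J_{\rho+j+1}\Bigl(\frac1{\tilde a\,\omega}\Bigr).
\]
So it is a mixed function of $x$. By Corollary~\ref{poly}, applied with $\xi=1/\beta$, it remains to show that $f_0,\dots,f_{m-2}$ are algebraically independent over $\C(z)$.

Let $f$ be a non-zero $\C$-linear combination of the $f_j$. Then $P=Lf$ is a non-zero polynomial of degree at most $m-2$, and $(f/w)'=-P/(aw)$ lies in $\C(z,w)$. Suppose that $f/w$ itself lies in $\C(z,w)$. Expand it as a Laurent series in $w$ over $\C(z)$, and let $R$ be the coefficient of $w^{-1}$. Then $LR=P$.

If $R$ had a pole of order $n$ at a finite point, then both $a$ and $na'+b$ would vanish there. So $R$ is a polynomial, by $(ii)$. The coefficient of $z^{\deg R+m-1}$ in $LR$ shows that $\deg R=\rho$. Hence all such $R$ are proportional, and so are the corresponding $f$. Moreover $R-f$ is a non-zero solution of $L$, so $f=R-cw$ with $c\ne0$.

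By the Ostrowski--Kolchin theorem \cite{Kol}, primitives of elements of $\C(z,w)$ are algebraically independent over this field unless a non-trivial $\C$-linear combination of them belongs to it. If there is no $f$ as above, the $f_j$ are therefore algebraically independent over $\C(z,w)$. Otherwise, complete $f=R-cw$ to a basis of the span of the $f_j$. The other $m-2$ elements of this basis are algebraically independent over $\C(z,w)=\C(z,f)$. In both cases $f_0,\dots,f_{m-2}$ are algebraically independent over $\C(z)$. \qed

\end{document}
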